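# Blurred complex exponentiation by a direct back-and-forth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby proved that the complex field with approximate exponentiation is quasiminimal. He also proved that blurred complex exponentiation is isomorphic to the blurring of Zilber's field and to a reduct of a differentially closed field. We deduce these results from Ax's theorem by one back-and-forth argument. A Wronskian replaces weak Zilber–Pink, and an induction over the finite subsets of a basis replaces amalgamation and excellence.

## 1. Introduction

In this paper an *exponential field* is an algebraically closed field $F$ of characteristic $0$ with a homomorphism $x\mapsto e^x$ from $(F,+)$ to $F^\times$. Put $G=\mathbb G_a\times\mathbb G_m$. For a subgroup $H\le F^\times$ let

$$\Gamma=\Gamma_H=\{(x,he^x):x\in F,\ h\in H\}\le G(F).$$

A structure is *quasiminimal* if, for each countable subset $A$, every subset invariant under the automorphisms fixing $A$ pointwise is countable or co-countable. Zilber's conjecture that $\mathbb C_{\exp}$ is quasiminimal is open. Kirby proved the following two theorems towards it.

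**Theorem 1** ([K19, Theorems 1.6 and 7.2]). *The structure $(\mathbb C;+,\cdot,\Gamma_H)$ is quasiminimal for $H=\exp(\mathbb Q+2\pi i\mathbb Q)$, and more generally for every countable dense divisible subgroup $H\le\mathbb C^\times$.*

Let $\mathbb B$ be Zilber's exponential field. For $F=\mathbb C$ or $\mathbb B$, let $F_{\rm BE}=(F;+,\cdot,\Gamma_H)$ with $H=\operatorname{ecl}(\emptyset)^\times$, where $\operatorname{ecl}$ is exponential algebraic closure.

**Theorem 2** ([K19, Theorems 1.4 and 1.5]).

1. *$\mathbb C_{\rm BE}$ and $\mathbb B_{\rm BE}$ are isomorphic and quasiminimal.*
2. *They are isomorphic to $(F;+,\cdot,\{(x,y):Dy=yDx,\ y\ne0\})$ for a suitable differentially closed field $(F,D)$.*
3. *Their first-order theory is $\aleph_0$-stable.*
4. *An isomorphic copy can be constructed by amalgamation with predimension and excellence.*
5. *The fields with pregeometries $(\mathbb C;+,\cdot,\operatorname{ecl})$ and $(\mathbb B;+,\cdot,\operatorname{ecl})$ are isomorphic.*

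Divisibility is not repeated in the statement of [K19, Theorem 7.2], but it is part of the definition of $\Gamma$-field used in its proof. Without it the statement would imply Zilber's conjecture: for the dense group $H=\langle2,3,e^i\rangle$, the intersection $\bigcap_{m\ge1} m\Gamma_H$ is the graph of $\exp$.

### The known proof

Kirby uses density, Ax's theorem, the fibre dimension theorem and Remmert's open mapping theorem to show that rotund varieties meet $\Gamma^n$. He then applies three bodies of theory:

- the amalgamation constructions and axiomatizations of [K09] and [BK];
- the theorem of Bays and Kirby [BK, §11] that the existence of solutions implies the existence of generic solutions, which rests on a weak Zilber–Pink theorem;
- the categoricity of quasiminimal excellent classes, due to Zilber after Shelah, in the form of [K10b] and [BHHKK].

I know of no other proof. The later work on complex powers [GK] follows the same strategy, and the recent paper [JK] quotes Kirby's result.

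### What is new

The proof below replaces all three by two lemmas.

- Lemma 7 shows that a solution of a nonsingular system is generic as soon as one Wronskian does not vanish at it. Since only nonsingular systems occur, the inverse function theorem suffices to solve them.
- Lemma 8 shows that the same inequation works over the uncountable sets that arise during the back-and-forth. No amalgamation or gluing of isomorphisms is needed.

Sections 2–4 prove the quasiminimality of approximate and blurred exponentiation. Their only input beyond textbook algebra and analysis is Ax's theorem. Section 5 completes Theorem 2, using the axioms of $\mathbb B$ and standard facts about differential closures. Part 4 is a statement about a particular construction, so for that part alone we quote what the construction produces. Section 6 is needed only for groups $H$ that omit some roots of unity.

The use of density is Kirby's idea. Lemma 4 is essentially [K10a, Theorem 1.1], reproved here. The Wronskian criterion is classical [Kol, Chapter II]. The transfinite induction is in the spirit of Shelah's proof of the uniqueness of prime models.

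## 2. Differentials

Let $F$ be an exponential field. For a tuple $x$, write $\mathbb Qx$ for its $\mathbb Q$-span. "Independent modulo $X$" always refers to $\mathbb Q$-linear independence.

For a subfield $A$, the $A$-derivations of $F$ are the linear forms on the space $\Omega_{F/A}$ of Kähler differentials. For $S\subseteq F$, the span of $dS$ has dimension $\operatorname{td}(S/A)$. For an intermediate field $L$, the map $F\otimes_L\Omega_{L/A}\to\Omega_{F/A}$ is injective. Put

$$\omega(x)=\frac{de^x}{e^x}-dx .$$

This is $\mathbb Q$-linear in $x$. Write $F\omega(X)$ for the $F$-span of $\omega(X)$.

An *E-derivation* is a derivation killing $\omega(F)$. Let $\operatorname{ecl}(A)$ be the common kernel of the E-derivations vanishing on $A$. It is an algebraically closed subfield, and it contains $x$ if and only if it contains $e^x$. Call $A$ *closed* if $\operatorname{ecl}(A)=A$.

**Ax's theorem** ([Ax, Theorem 3]). *Let $\Delta$ be a set of derivations of $F$ with common kernel $K$. Suppose that $y_i\ne0$ and $Dy_i=y_iDx_i$ for all $D\in\Delta$, and that $x_1,\dots,x_n$ are independent modulo $K$. Then*

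$$\operatorname{td}(x,y/K)\ge n+\operatorname{rank}(Dx_i)_{D,i}.$$

**Lemma 3.** *Let $K$ be the common kernel of a set of derivations killing $\omega(x_1),\dots,\omega(x_n)$. If the $x_i$ are independent modulo $K$, then the $\omega(x_i)$ are linearly independent in $\Omega_{F/K}$.*

*Proof.* Let $r$ be the dimension of their span, and let $\Delta$ consist of all $K$-derivations killing them. Its common kernel is $K$, and $\operatorname{rank}(Dx_i)=\operatorname{td}(x,e^x/K)-r$. Ax's theorem gives $r\ge n$. ∎

Call a $\mathbb Q$-subspace $X\subseteq F$ *rigid over* a subfield $A$ if $dX\subseteq F\omega(X)$ in $\Omega_{F/A}$. Sums of rigid subspaces are rigid.

Call $x\in F^n$ a *nonsingular zero over $A$* if there are polynomials $p_1,\dots,p_n$ over $A$, vanishing at $(x,y)=(x,e^x)$, such that the matrix

$$J_{ij}=\frac{\partial p_i}{\partial x_j}+y_j\frac{\partial p_i}{\partial y_j}$$

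is invertible at that point. Any derivation $D$ with $Dy_j=y_jDx_j$ for all $j$ then satisfies

$$\sum_jJ_{ij}(x,y)\,Dx_j=-p_i^D(x,y),\tag{1}$$

where $p_i^D$ is obtained by applying $D$ to the coefficients. In particular, nonsingular zeros over $A$ have their coordinates in $\operatorname{ecl}(A)$.

**Lemma 4.** *Let $A$ be a subfield.*

*(a) $\operatorname{ecl}(A)$ is the union of the finite-dimensional subspaces that are rigid over $A$.*

*(b) If $\mathbb Qx$ is rigid over $A$, then $x$ is a nonsingular zero over $A$.*

*Proof.* (a) We have $\operatorname{ecl}(A)=\{z:dz\in F\omega(F)\}$, which contains every rigid subspace. Given $z\in\operatorname{ecl}(A)$, choose $X$ of least dimension with $dz\in F\omega(X)$. Let $K=\{w:dw\in F\omega(X)\}$, the common kernel of the $A$-derivations killing $\omega(X)$.

Take a basis $x_1,\dots,x_n$ of $X$ whose first $r$ members span $X\cap K$, and write $dz=\sum f_i\omega(x_i)$. In $\Omega_{F/K}$ the forms $dz,\omega(x_1),\dots,\omega(x_r)$ vanish, so Lemma 3 gives $f_i=0$ for $i>r$. By minimality $X\subseteq K$. Thus $X+\mathbb Qz$ is rigid.

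(b) Otherwise some nonzero $\xi\in F^n$ is annihilated by the rows $(\partial p/\partial x_j+y_j\,\partial p/\partial y_j)_j$, for all $p$ over $A$ vanishing at $(x,y)$. Then $x_j\mapsto\xi_j$, $y_j\mapsto y_j\xi_j$ defines an $A$-derivation, which extends to $F$. It kills every $\omega(x_j)$ but not every $dx_j$, contradicting rigidity. ∎

**Corollary 5.** *(a) In $\mathbb C_{\exp}$, the closure of a countable set is countable.*

*(b) A subfield $K$ is closed if and only if $e^K\subseteq K$ and $\operatorname{td}(x,e^x/K)>n$ whenever $n\ge1$ and $x_1,\dots,x_n$ are independent modulo $K$.*

*Proof.* (a) Over a countable field there are countably many systems, and their nonsingular zeros are isolated.

(b) Necessity follows from Ax's theorem. Conversely, suppose $e^K\subseteq K$ and $K$ is not closed. Some finite-dimensional $X\not\subseteq K$ is rigid over $K$. A basis $x_1,\dots,x_n$ of $X$ modulo $X\cap K$ has $\operatorname{td}(x,e^x/K)\le\dim F\omega(X)\le n$. ∎

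By (b), our $\operatorname{ecl}$ agrees with the closure defined by predimension in [K19].

## 3. The isomorphism theorem

Call a nonempty smooth locally closed subvariety $U\subseteq G^n$ *transverse* if the forms $\omega_i=dy_i/y_i-dx_i$, for $1\le i\le n$, form a basis of every cotangent space of $U$.

Let $F$ be an exponential field, $C$ a closed subfield and $H\le C^\times$. Call $(F,C,H)$ *admissible* if:

- **(A1)** $\operatorname{ecl}(C\cup s)$ is countable for every finite $s\subseteq F$;
- **(A2)** every transverse $U\subseteq G^n$ over $F$ meets $\Gamma^n$.

A *basis* of $F$ over $C$ is a set $B$ such that $(db)_{b\in B}$ is a basis of $\Omega_{F/C}/F\omega(F)$. Every element outside $C$ belongs to a basis. Let $\partial_b$, for $b\in B$, be the dual E-derivations. For finite $s\subseteq B$ put

$$F_s=\operatorname{ecl}(C\cup s)=\{z:\partial_bz=0\text{ for all }b\notin s\}.$$

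Then $F_\emptyset=C$ and $F=\bigcup_sF_s$. In particular, (A1) gives $|B|=|F|$ when $F$ is uncountable.

Call $H$ *root-closed* if $y^m\in H$ with $m\ge1$ implies $y\in H$.

**Theorem 6.** *Let $(F,C,H)$ and $(F',C',H')$ be admissible, with $H$ and $H'$ root-closed. Let $\sigma_0:C\to C'$ be a field isomorphism carrying $\Gamma\cap G(C)$ onto $\Gamma'\cap G(C')$, and let $b\mapsto b'$ be a bijection between bases $B$ and $B'$. Then some isomorphism $(F,\Gamma)\to(F',\Gamma')$ extends both.*

The hypotheses are symmetric, so everything below also holds with $F$ and $F'$ exchanged.

### Rigid spaces

The set $B$ is algebraically independent over $C$. Put $k=C(B)$ and $k'=C'(B')$, and extend $\sigma_0$ to $k\to k'$ by $b\mapsto b'$.

A *space* is a $\mathbb Q$-subspace $X$ with $C\subseteq X\subseteq F$. Its *rank* is $\dim_{\mathbb Q}X/C$. From now on "rigid" means rigid over $k$, and we write $k_X=k(X,e^X)$. Lemma 4(a), applied over $C(s)$, gives:

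**(R1)** *Every finite subset of $F_s$ lies in a rigid space of finite rank contained in $F_s$. In particular $F_s$ is rigid.*

By Lemma 3, $\omega$ sends tuples independent modulo $C$ to linearly independent tuples in $\Omega_{F/C}=F\omega(F)\oplus F\,dB$. They therefore remain independent in $\Omega_{F/k}=\Omega_{F/C}/F\,dB$. If $X$ is rigid, then $\Omega_{F/k_X}=\Omega_{F/k}/F\omega(X)$. This gives:

**(R2)** *Let $X$ be rigid and let $x_1,\dots,x_n$ be independent modulo $X$. Then $\operatorname{td}(x,e^x/k_X)\ge n$. If $X+\mathbb Qx$ is also rigid, then equality holds and the $\omega(x_i)$ form a basis of $\Omega_{k_X(x,e^x)/k_X}$.*

### Partial isomorphisms

A *partial isomorphism on a space $X$* is a field embedding $\sigma:k_X\to F'$, extending $\sigma_0$, with $(\sigma x,\sigma e^x)\in\Gamma'$ for all $x\in X$.

Since $H'=\sigma_0H\subseteq C'$, its image is $k'_{\sigma X}$ and its inverse is a partial isomorphism on $\sigma X$. On differentials it sends $dx$ to $d\sigma x$ and $\omega(x)$ to $\omega(\sigma x)$, so it preserves rigidity.

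**(R3)** *Let $\tau:k_X(x,e^x)\to F'$ be an embedding that extends a partial isomorphism on $X$ and sends each $(x_i,e^{x_i})$ into $\Gamma'$. Then $\tau$ extends to a partial isomorphism on $X+\mathbb Qx$.*

Indeed, extend $\tau$ arbitrarily to the algebraic extension $k_{X+\mathbb Qx}$. The $m$-th power of $\tau(e^{x_i/m})/e^{\tau x_i/m}$ lies in $H'$, so this element does too. This is our only use of root-closedness.

We will twice use the following fact. A homomorphism from a finitely generated domain over a field is injective if it does not lower the transcendence degree.

**Lemma 7 (one inequation forces genericity).** *Let $Y$ be a rigid space with basis $x_1,\dots,x_n$ modulo $C$, and put $y=e^x$. There is a nonzero $f\in k[x,y]$ with the following property. Suppose a homomorphism $\tau:k[x,y]\to F'$ extends $\sigma_0$, sends each $(x_i,y_i)$ into $\Gamma'$, and has $\tau f\neq0$. Then $\tau$ is injective, and its extension to $k(x,y)$ satisfies $\tau\partial_b=\partial_{b'}\tau$ for all $b\in B$.*

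*Proof.* By Lemma 4(b), $x$ is a nonsingular zero over $k$. Let $J=\det(J_{ij}(x,y))$. By (1), the ring $R=k[x,y,1/J]$ is stable under every $\partial_b$.

Let $w_1,\dots,w_r$ be a $C$-basis of $C+\sum_iCx_i$. There are composites $\theta_1,\dots,\theta_r$ of the $\partial_b$, possibly empty, with

$$W=\det(\theta_iw_j)\ne0 .$$

Otherwise the space of $c\in F^r$ satisfying $\sum_jc_j\theta w_j=0$ for all composites $\theta$ would be nonzero. It is stable under every $\partial_b$. A vector in it with minimal support and one entry equal to $1$ would then have all its entries in $C$, contradicting the choice of the $w_j$.

Since $W\in R$, we can take $f=J^mW$ with $m$ so large that $f\in J\,k[x,y]$.

Let $\tau$ be as in the statement. Then $\tau J\ne0$, so $\tau$ extends to $R$, and $\tau W\ne0$. Both $\tau(\partial_bx)$ and $\partial_{b'}(\tau x)$ solve the invertible linear system obtained by applying $\tau$ to (1). Hence $\tau\partial_b=\partial_{b'}\tau$ on $R$.

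It follows that $\tau W$ is a nonzero Wronskian of the $\tau w_j$, which are therefore linearly independent over $C'$. So $\tau$ is injective on $\sum_jCw_j\supseteq Y$, and $\tau x$ is independent modulo $C'$. By (R2) on both sides,

$$\operatorname{td}(\tau x,\tau y/k')\ge n=\operatorname{td}(x,y/k).$$

Thus $\tau$ is injective. ∎

An embedding never kills $f$, so the last assertion of the lemma gives:

**(R4)** *A partial isomorphism on a rigid space $Y$ of finite rank maps $Y\cap F_s$ into $F'_{s'}$.*

**Lemma 8 (extension).** *Let $\mathcal S$ be any family of finite subsets of $B$, and put*

$$N=C+\sum_{s\in\mathcal S}F_s,\qquad N'=C'+\sum_{s\in\mathcal S}F'_{s'} .$$

*Let $X_0\subseteq Y$ be rigid spaces of finite rank. Every partial isomorphism $\sigma$ on $N+X_0$ with $\sigma N=N'$ extends to one on $N+Y$.*

*Proof.* The spaces $X=N+X_0$ and $N+Y$ are rigid. Choose a basis $(a,x)$ of $Y$ modulo $C$ such that $a$ is a basis of $Y\cap X$ modulo $C$. Then $x=(x_1,\dots,x_n)$ is a basis of $N+Y$ modulo $X$. Put $y=e^x$, and let $f\in k[a,e^a,x,y]\subseteq k_X[x,y]$ be given by Lemma 7 for $Y$.

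By (R2), the locus of $(x,y)$ over the algebraic closure of $k_X$ has a transverse open subset $U$ on which $f$ does not vanish. Extend $\sigma$ to that algebraic closure and apply (A2) to $U^\sigma$. The resulting point defines a homomorphism

$$\tau:k_X[x,y]\to F'$$

that extends $\sigma$, sends each $(x_i,y_i)$ into $\Gamma'$, and has $\tau f\ne0$. By Lemma 7 and (R3), its restriction to $k[a,e^a,x,y]$ extends to a partial isomorphism $\rho$ on $Y$.

*Claim: if $v\in Y$ and $\rho v\in N'$, then $v\in N$.*

First we show that the claim finishes the proof. Suppose $v\in\mathbb Qx$ and $\tau v\in\sigma X=N'+\sigma X_0$. Then $\rho(v-v_0)\in N'$ for some $v_0\in X_0$. The claim gives $v\in X$, so $v=0$. Thus $\tau x$ is independent modulo the rigid space $\sigma X$, and (R2) gives

$$\operatorname{td}(\tau x,\tau y/k'_{\sigma X})\ge n=\operatorname{td}(x,y/k_X).$$

Hence $\tau$ is injective, and (R3) gives the required extension.

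If $\mathcal S=\emptyset$, the claim holds because $\rho$ is injective and $\rho C=C'$. So the lemma is proved for $\mathcal S=\emptyset$, in both directions.

For nonempty $\mathcal S$, write $\rho v=\sum_jz_j$ with $z_j\in F'_{s_j'}$ and $s_j\in\mathcal S$. By (R1) and the case just proved, $\rho^{-1}$ extends to a partial isomorphism $\pi$ on a rigid space of finite rank containing all the $z_j$. By (R4), $\pi z_j\in F_{s_j}$. Hence $v=\sum_j\pi z_j\in N$. ∎

*Proof of Theorem 6.* Well-order the nonempty finite subsets of $B$ as $(s_\alpha)$. Put $N_\alpha=C+\sum_{\beta<\alpha}F_{s_\beta}$, and define $N'_\alpha$ likewise. We build an increasing chain of partial isomorphisms $\sigma_\alpha$ on $N_\alpha$ with $\sigma_\alpha N_\alpha=N'_\alpha$. We start from $\sigma_0$ and take unions at limits.

Suppose $\sigma_\alpha$ is given, and let $s=s_\alpha$. Consider its extensions $\sigma$ to spaces $N_\alpha+X_0$, where $X_0\subseteq F_s$ is rigid of finite rank. By (R4), $\sigma X_0\subseteq F'_{s'}$, so $\sigma^{-1}$ has the same form. By (R1) and Lemma 8, we can add any element of $F_s$ to the domain, or any element of $F'_{s'}$ to the image, and keep this form.

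Both $F_s$ and $F'_{s'}$ are countable. Alternating these two steps countably many times therefore gives $\sigma_{\alpha+1}$. The union of the whole chain is the required isomorphism. ∎

## 4. Quasiminimality

Let $H\le\mathbb C^\times$ be countable and dense, and let $C\supseteq H$ be a countable closed subfield. Then $(\mathbb C,C,H)$ is admissible. Condition (A1) is Corollary 5(a). For (A2), let $U$ be transverse and consider

$$\phi:U\to(\mathbb C^\times)^n,\qquad \phi_i(x,y)=y_ie^{-x_i}.$$

Since $d\phi_i/\phi_i=\omega_i$, this map is a local biholomorphism. Its image is open and so meets $H^n$. That is, $U$ meets $\Gamma^n$.

Suppose also that $H$ is root-closed. Given a countable $A\subseteq\mathbb C$, take $C=\operatorname{ecl}(A\cup H)$. Any two elements $b,b'\notin C$ belong to bases, both of cardinality $2^{\aleph_0}$. Theorem 6 gives an automorphism of $(\mathbb C;+,\cdot,\Gamma_H)$ fixing $C$ pointwise and sending $b$ to $b'$. So a set invariant over $A$ is either contained in $C$ or contains $\mathbb C\setminus C$.

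This proves Theorem 1 for root-closed $H$. In particular it covers $H=\exp(\mathbb Q+2\pi i\mathbb Q)$ and $H=\operatorname{ecl}(\emptyset)^\times$. ∎

## 5. Proof of Theorem 2

Consider admissible triples $(F,C,C^\times)$ with $|F|=2^{\aleph_0}$ and $\operatorname{td}(C/\mathbb Q)=\aleph_0$. The fields $C$ are all isomorphic, and $\Gamma\cap G(C)=G(C)$. By Theorem 6, **the structures $(F;+,\cdot,\Gamma)$ arising from such triples are all isomorphic.** We check that each structure in Theorem 2 arises in this way.

Recall that an irreducible $V\subseteq G^n$ is *rotund* if $\dim M\cdot V\ge\operatorname{rank}M$ for every $n\times n$ integer matrix $M$. It is *free* if neither $\sum m_ix_i$ nor $\prod y_i^{m_i}$ is constant on $V$ for any nonzero $m\in\mathbb Z^n$.

The closure of an irreducible transverse variety is rotund. Indeed, $M$ pulls $\omega_i$ back to $\sum_jM_{ij}\omega_j$, so its differential on the variety has rank at least $\operatorname{rank}M$.

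### The complex field

Take $C=\operatorname{ecl}(\emptyset)$. Admissibility was proved in Section 4. The field $C$ contains the exponentials of all algebraic numbers, so it has infinite transcendence degree by Lindemann–Weierstrass.

### Zilber's field

By its axioms ([Z], [K13]), $\mathbb B$ has cardinality $2^{\aleph_0}$, a surjective exponential, the Schanuel property, and countable closures of finite sets. Moreover, every free rotund $V\subseteq G^n$ of dimension $n$ contains a point $(x,e^x)$ generic over any given finite set.

Take $C=\operatorname{ecl}(\emptyset)$. Then (A1) holds. The Schanuel property includes the Lindemann–Weierstrass statement, so $\operatorname{td}(C/\mathbb Q)=\aleph_0$.

We prove (A2) by induction on $n$, the case $n=0$ being trivial. We may assume $U$ is irreducible. If its closure is free, the last axiom gives a point of $U\cap\Gamma^n$.

Otherwise, after a change of coordinates in $\mathrm{GL}_n(\mathbb Z)$, either $x_1$ or $y_1$ is constant on $U$. The first projection then maps $U$ into a line $\ell\subseteq G$ of the form $x=c$ or $y=c$. As $\omega_1$ vanishes nowhere, this map is a submersion onto a cofinite subset of $\ell$. The set $\ell\cap\Gamma$ is infinite, so some point of it has a nonempty fibre. That fibre is transverse in $G^{n-1}$, and induction applies.

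This proves part 1. Every E-derivation kills $\operatorname{ecl}(\emptyset)$, so the E-derivations are exactly the derivations satisfying $Dy=yDx$ on $\Gamma$. Hence any isomorphism $\mathbb C_{\rm BE}\to\mathbb B_{\rm BE}$ preserves $\operatorname{ecl}$, which proves part 5.

### A differentially closed field

We use the following standard facts [M]. The theory $\mathrm{DCF}_0$ is $\aleph_0$-stable and eliminates quantifiers. The differential closure of a differential field $K$ is prime, atomic and differentially algebraic over $K$. It has cardinality $|K|$, and its constants are algebraic over those of $K$.

Let $C$ be an algebraically closed field of constants of transcendence degree $\aleph_0$. Let $T$ be a set of $2^{\aleph_0}$ differential indeterminates, and let $(F,D)$ be the differential closure of $C\langle T\rangle$. The group $\{(x,y)\in G(F):Dy=yDx\}$ projects onto $F$ with divisible kernel $C^\times$. The projection therefore splits, so this group is $\Gamma_{C^\times}$ for some exponential on $F$. The subfield $C$ is closed, since it is the kernel of the E-derivation $D$.

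For (A2) we extend derivations, as in [K09] and [AEK]. Let $U$ be irreducible and transverse, and extend $D$ to $F(U)$. The $\omega_i$ form a basis of $\Omega_{F(U)/F}$, so by adding an $F$-derivation we can arrange that $Dy_i=y_iDx_i$ for all $i$. Since $F$ is existentially closed, $U$ meets $\Gamma^n$.

For (A1), let $K_s$ be the field of elements of $F$ differentially algebraic over $C\langle s\rangle$, for finite $s\subseteq T$. Every finite subset of $F$ lies in some $K_s$. If $x$ is a nonsingular zero over $K_s$, then by (1) the field $K_s(x,e^x)$ is stable under $D$. It has finite transcendence degree over $K_s$, so it equals $K_s$. Thus $K_s$ is closed, by Lemma 4. It remains to show that $K_s$ is countable.

Let $M$ be the differential closure of $C\langle s\rangle$, which is countable. Adjoin $T\setminus s$ to $M$ as differential indeterminates, and embed $F$ over $C\langle T\rangle$ in the differential closure of $M\langle T\setminus s\rangle$. Let $z\in K_s$. Its type over $M\langle T\setminus s\rangle$ is isolated by a quantifier-free formula $\varphi(w,t)$, with $\varphi$ over $M$ and $t$ a tuple from $T\setminus s$.

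Replace each equation in $\varphi$ by the vanishing of its coefficients as a differential polynomial in $t$. This gives a formula $\psi(w)$ over $M$, equivalent to $\varphi(w,t)$ whenever $t$ is differentially independent over $M\langle w\rangle$. That condition holds for $w=z$ and for $w\in M$. So $\psi(z)$ holds, hence $\psi(m)$ holds for some $m\in M$, and hence so does $\varphi(m,t)$. By isolation $z=m$. Thus $K_s\subseteq M$.

This proves part 2. Part 3 follows because reducts of $\aleph_0$-stable structures are $\aleph_0$-stable.

### The amalgam

The construction meant in part 4 ([K09, §2], [BK, §9.7]) starts from an algebraically closed field $C$ of transcendence degree $\aleph_0$. It produces an algebraically closed field $F\supseteq C$ of cardinality $2^{\aleph_0}$ and a group $G(C)\le\Gamma\le G(F)$ with these properties:

- $\Gamma$ projects onto $F$ with kernel $C^\times$. As above, $\Gamma=\Gamma_{C^\times}$ for some exponential.
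- $C$ satisfies the condition in Corollary 5(b), and every finite set lies in a countable subfield $K\supseteq C$ satisfying it.
- Every irreducible closed rotund subvariety of $G^n$ meets $\Gamma^n$.

So $C$ is closed and (A1) holds. For (A2), shrink $U$ to a set $\{g\ne0\}$ in an irreducible closed variety $V$. The closed variety

$$\{(u,x_{n+1},y_{n+1})\in V\times G:\ x_{n+1}g(u)=1\}$$

is irreducible and transverse, hence rotund. It therefore meets $\Gamma^{n+1}$, so $U$ meets $\Gamma^n$. This proves part 4. ∎

## 6. Groups that omit roots of unity

To finish Theorem 1, we show that Theorem 6 holds for $F=F'=\mathbb C$ when $H=H'$ is merely divisible. Section 4 then applies unchanged. Only (R3) needs attention. We use a differential variant of the Kummer theory of Bays and Zilber [BZ].

We need one standard fact. If a field $L$ is finitely generated over an algebraically closed field $K$, then $L^\times/K^\times$ embeds in the divisor group of a normal projective model. Hence **its subgroups of finite rank are finitely generated.** Write $\partial\log w$ for $\partial w/w$.

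**Lemma 9.** *Let $E$ be an algebraically closed field of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_d$, where $d\ge1$, and let $K_i=\ker\partial_i$. Let $L$ be a subfield stable under them and finitely generated over a subfield of $\bigcap_iK_i$. Let $Q\le(LK_1\cdots K_d)^\times$ have finite rank, with $\partial_i\log Q\subseteq L$ for all $i$. Then the group $\partial_1\cdots\partial_d\log Q$ is finitely generated.*

*Proof.* For $d=1$, apply the fact above to $LK_1/K_1$. For $d>1$ put $\partial=\partial_d$, $K=K_d$ and $M=LK_1\cdots K_{d-1}$. The field $M$ is stable under $\partial$.

We first show that $Q\subseteq M^\times K^\times$. Let $w\in Q$ and $\lambda=\partial w/w\in M$. Choose a nonzero sum $r=\sum m_jc_j$, with $m_j\in M$ and $c_j\in K$, as short as possible subject to $rw\in M[K]$. We may take $m_1=1$. Then $\partial r$ is a shorter sum, and

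$$(\partial r)w=\partial(rw)-\lambda rw\in M[K].$$

So $\partial r=0$, whence $r\in K$ and $w\in M[K]$. Now write $w=\sum n_jc'_j$ with $n_j\in M^\times$ and the $c'_j\in K$ linearly independent over $M$. Comparing coefficients in $\partial w=\lambda w$ gives $\partial n_1=\lambda n_1$, so $w/n_1\in K$.

Let $\tilde E$ be the algebraic closure of the fraction field of $E\otimes_KE$, which is a domain since $K$ is algebraically closed. Write $z$ for $z\otimes1$ and $z^*$ for $1\otimes z$. The derivations $\partial_1,\dots,\partial_{d-1}$ preserve $K$, so they extend to commuting derivations of $\tilde E$ by the Leibniz rule.

For $w\in Q$ we have $w/w^*\in MM^*$. So the induction hypothesis applies to the field $LL^*$ and the group of these quotients. It shows that the elements $\eta-\eta^*$, for $\eta\in\partial_1\cdots\partial_{d-1}\log Q$, form a finitely generated group. Finally, the maps $\eta\mapsto\eta-\eta^*$ and $\eta\mapsto\partial\eta$ have the same kernel $K$. ∎

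Return to the notation of Section 3, with $F=\mathbb C$. The $\partial_b$ commute, because their commutators are E-derivations vanishing on $C\cup B$. Put $\partial_s=\prod_{b\in s}\partial_b$.

**Lemma 10.** *If $v\in F_s$ and $\partial_sv=0$, then $v\in\sum_{u\subsetneq s}F_u$.*

*Proof.* By Lemma 4, $v=x_1$ for a nonsingular zero $x$ of a polynomial system $p(s,x,e^x)=0$ with coefficients in $C$. Let $x(t)$ be the implicit function, defined and nonsingular on a polydisc about $t=s$. Its partial derivatives at $s$ and the $\partial_b$-derivatives of $x$ are computed by the same formulas, obtained by iterating (1). So all Taylor coefficients of $\big(\prod_{b\in s}\partial/\partial t_b\big)x_1(t)$ vanish.

Choose $q\in\mathbb Q(i)^s$ in the polydisc. For $u\subseteq s$, let $t^u$ have coordinate $b$ for $b\in u$ and $q_b$ for $b\notin u$. Integrating in each variable gives

$$\sum_{u\subseteq s}(-1)^{|u|}x_1(t^u)=0.$$

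Each $x(t^u)$ is a nonsingular zero over $C(u)$, so $x_1(t^u)\in F_u$. The term for $u=s$ is $\pm v$. ∎

*End of the proof of Theorem 1.* Call an $n$-tuple $x$, independent modulo $X$, *Kummer-generic over $X$* if adjoining $e^{x/m}$ to $k_X(x,e^x)$ gives an extension of degree $m^n$ for every $m$. For such $x$, (R3) still holds. Indeed, by divisibility we can choose compatible $m$-th roots $h_{i,m}\in H$ of $\tau(e^{x_i})/e^{\tau x_i}$. The degree condition allows us to send $e^{x_i/m}$ to $h_{i,m}e^{\tau x_i/m}$.

Lemma 8 applies (R3) to $(a,x)$ over $C$ and to $x$ over $X=N+\mathbb Qa$. We show that both tuples become Kummer-generic if we divide $(a,x)$ by a sufficiently divisible integer before choosing $f$. Put

$$P_N=\{v\in\mathbb Qa+\mathbb Qx:\ e^v\in k_N(a,x,e^a,e^x)\}.$$

All roots of unity lie in $C$. By Kummer theory, the group $\Lambda=\{v\in\mathbb Qx:e^v\in k_X(x,e^x)\}$ is the projection of $P_N$ to $\mathbb Qx$, and $x/m$ is Kummer-generic over $X$ whenever $\Lambda\subseteq\mathbb Zx/m$. This projection kills $P_N\cap N$. Likewise, $(a,x)/m$ is Kummer-generic over $C$ whenever its $\mathbb Z$-span contains $P_C$. So it suffices to prove that $P_C$ and $P_N/(P_N\cap N)$ are finitely generated.

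In the proof of Theorem 6, order the finite sets so that smaller sets come first. Lemma 8 is then used only with $N=C$, or with $N=N_\alpha$ and $Y\subseteq F_{s_\alpha}$. Choose $s$ with $Y\subseteq F_s$, taking $s=s_\alpha$ in the second case. Put

$$L=C(s)(a,x,e^a,e^x)\subseteq F_s.$$

The set $B\setminus s$ is algebraically independent over $F_s$, so $L=F_s\cap k(a,x,e^a,e^x)$. In particular $L$ is stable under the $\partial_b$. Exponentiation embeds $P_C$ in $L^\times/C^\times$, so $P_C$ is finitely generated.

Finally, let $N=N_\alpha$. Every earlier set omits an element of $s$, so $k_N$ lies in the compositum of $L$ and the fields $\ker\partial_b$ for $b\in s$. Lemma 9, applied to $Q=e^{P_N}$, shows that $\partial_sP_N$ is finitely generated. By Lemma 10, the kernel of $\partial_s$ on $P_N$ lies in $N$. Hence $P_N/(P_N\cap N)$ is finitely generated. ∎

## References

- [AEK] V. Aslanyan, S. Eterović, J. Kirby, *Differential existential closedness for the $j$-function*, Proc. Amer. Math. Soc. 149 (2021), 1417–1429.
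- [Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.
- [BHHKK] M. Bays, B. Hart, T. Hyttinen, M. Kesälä, J. Kirby, *Quasiminimal structures and excellence*, Bull. London Math. Soc. 46 (2014), 155–163.
- [BK] M. Bays, J. Kirby, *Pseudo-exponential maps, variants, and quasiminimality*, Algebra & Number Theory 12 (2018), 493–549.
- [BZ] M. Bays, B. Zilber, *Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic*, Bull. London Math. Soc. 43 (2011), 689–702.
- [GK] F. Gallinaro, J. Kirby, *Quasiminimality of complex powers*, Forum Math. Sigma 12 (2024); arXiv:2304.06450.
- [JK] R. Jaoui, J. Kirby, *Integration in finite terms and exponentially algebraic functions*, arXiv:2510.26248.
- [K09] J. Kirby, *The theory of the exponential differential equations of semiabelian varieties*, Selecta Math. 15 (2009), 445–486.
- [K10a] J. Kirby, *Exponential algebraicity in exponential fields*, Bull. London Math. Soc. 42 (2010), 879–890.
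- [K10b] J. Kirby, *On quasiminimal excellent classes*, J. Symbolic Logic 75 (2010), 551–564.
- [K13] J. Kirby, *A note on the axioms for Zilber's pseudo-exponential fields*, Notre Dame J. Formal Logic 54 (2013), 509–520.
- [K19] J. Kirby, *Blurred complex exponentiation*, Selecta Math. 25 (2019); arXiv:1705.04574.
- [Kol] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.
- [M] D. Marker, *Model theory of differential fields*, in *Model Theory of Fields*, Lecture Notes in Logic 5, Springer, 1996.
- [Z] B. Zilber, *Pseudo-exponentiation on algebraically closed fields of characteristic zero*, Ann. Pure Appl. Logic 132 (2005), 67–95.
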